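\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Nat}{\mathtt{N}}
\newcommand{\Bool}{\mathtt{Bool}}
\newcommand{\State}{\mathtt{S}}
\newcommand{\True}{\mathtt{True}}
\newcommand{\False}{\mathtt{False}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\TC}{\mathcal{T}_{\mathrm{Class}}}
\newcommand{\TL}{\mathcal{T}_{\mathrm{Learn}}}
\newcommand{\PCF}{\mathcal{PCF}_{\mathrm{Class}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\rec}{\mathsf{R}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bind}{\mathbin{\triangleright}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
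\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Short Proofs for Learning-Based Realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Aschieri's dissertation on
learning in classical Arithmetic.

First, we prove that $\HA+\EM_1$ is sound for learning-based realizability and
that realizers converge, with moduli definable in G\"odel's system $\T$. The
original construction of the moduli uses a non standard model in which moduli
are combined with one another. We replace it by a continuation-passing
translation and one backtracking operator.

Secondly, we prove completeness with respect to 1-Backtracking games, by using
the state of knowledge as a clock.

Last, we prove that transfinite update procedures terminate, by a maximality
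argument in the closure of the learning process.
\end{abstract}

\maketitle

\section{Introduction}

Learning-based realizability, due to Aschieri and Berardi \cite{AB}, interprets
Heyting Arithmetic with excluded middle for $\Sigma^0_1$ formulas, $\HA+\EM_1$.
A realizer consults a finite approximation of an oracle, and improves the
approximation whenever it leads to a false conclusion. The central result of
Aschieri's dissertation \cite[Chapters 3 and 5]{Thesis} is that this semantics
is sound and constructive.

\begin{main}[Aschieri]\leavevmode
\begin{enumerate}
\item \emph{Adequacy.} Every closed theorem of $\HA+\EM_1$ has a learning-based
realizer (Theorem \ref{adequacy}).
\item \emph{Convergence.} The values of a type two functional of $\T$ along an
increasing chain of approximations have a modulus of convergence, definable in
$\T$ uniformly in the chain (Theorem \ref{convergence}).
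\item \emph{Termination and extraction.} The learning process of a realizer
stops within a number of steps computable in $\T$, and every realizer of a
$\Pi^0_2$ formula yields a witness function in $\T$ (Theorems \ref{zero} and
\ref{extraction}).
\end{enumerate}
\end{main}

We prove all three parts. The difficulty lies in (2), from which (3) follows,
and that is where our proof is new.

\medskip
\emph{Kreisel's Induction.} At a fixed state of knowledge, learning-based
realizability is modified realizability \cite{Kreisel} with a different clause
for atoms. This has been exploited by Aschieri and Berardi \cite{ABF}, Birolo
\cite{Birolo}, and Berger and Oliva \cite{BO}. Part (1) is therefore Kreisel's
induction on derivations plus a check of the atomic rules. We give it briefly,
and claim no new idea for it.

\medskip
\emph{Moduli of Convergence.} A modulus receives a function $h$ and returns
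intervals $[n,h(n)]$ on which a sequence is constant. The only proof of (2) that
we know is the one in \cite[\S\S 5.3--5.5]{Thesis}, published as \cite{APAL}. It
interprets a number as a sequence paired with a modulus. It must then combine
moduli, by a theorem on joint convergence and a theorem on merging, each of
which feeds one modulus into the argument $h$ of another. In our proof $h$ never
changes and moduli are never combined. The whole analysis of intervals is the
case distinction of Lemma \ref{backtrack}. The same argument also replaces the
separate classical proof of stability in \cite[\S 3.2]{Thesis}.

\medskip
\emph{Translations of System $\T$.} Our translation is the continuation instance
of the Gentzen-style translation studied by Xu \cite{Xu}; the interpretation in
\cite{Thesis} treats higher types in the same way. Similar translations define
bar recursors \cite{OS} and dialogue trees \cite{Dialogue} inside $\T$. One
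could approach (2) through either, but would still need a backtracking argument
on top; we need neither. To try a default answer and correct it once is an old
idea, found in Coquand's games \cite{Coquand}, in bar recursion \cite{Oliva} and
in \cite[\S\S 5.4, 6.5]{Thesis}. What we add is the observation that this one
step, with the invariant of Definition \ref{relation}, proves (2).

\medskip
\emph{Games and Transfinite Learning.} Chapters 4 and 6 of \cite{Thesis} have
main theorems of their own, and we shorten two of these proofs as well. For
completeness with respect to 1-Backtracking games, we start from the analysis of
Berardi, Coquand and Hayashi \cite{BCH} and from Hayashi's realizers computed in
the limit \cite{Hayashi}. Our new step is to read the time off the state, which
removes the need for an oracle that improves plays. For transfinite update
procedures \cite{CSL}, which extend those of Avigad \cite{Avigad}, the original
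termination proof rests on two reduction lemmas. The closest work to ours is by
Berardi and de'Liguoro \cite{BdL}, who use closed sets of states and reduction
sequences of length $\omega_1$ to treat non deterministic learning with $\omega$
levels. We use the same kind of topology, but simply pick a maximal point.

\medskip
\emph{Plan of the Paper.} In \S\ref{calculus} we fix the term calculus. Parts
(1), (2) and (3) of the Main Theorem are proved in \S\ref{realizability},
\S\ref{analysis} and \S\ref{consequences}. Games are treated in \S\ref{games}
and update procedures in \S\ref{transfinite}; the Main Theorem does not depend
on these two sections.

\section{The Term Calculus}\label{calculus}

System $\T$ has atomic types $\Nat$ and $\Bool$, product and arrow types,
conditionals, and recursors $\rec$ with $\rec xy0=x$ and
$\rec xy(n+1)=yn(\rec xyn)$. The letters $\iota,o$ denote atomic types, and a
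type $\iota_1\to\dots\to\iota_k\to\iota$ is \emph{first order}. A \emph{simple
extension} of $\T$ adds atomic types, constants naming their elements, and first
order constants computed by recursive tables of rules.

We use one standard fact, proved by Tait's method \cite{Girard}: in a simple
extension, every closed term of atomic type reduces to a numeral, a boolean or
the name of an element. We read terms in the full set-theoretic model, and $=$
means equality of values. By the fact just recalled, on closed terms of atomic
type this is the same as provable equality.

\begin{definition}[States of Knowledge]
An \emph{atom} is a triple $\langle P,\vec n,m\rangle$, where $P$ is a
\emph{predicate} of $\T$ (a closed normal term of type $\Nat^{k+1}\to\Bool$) and
$P\vec nm=\True$. Its \emph{key} is $(P,\vec n)$. A \emph{state} is a finite set
of atoms with distinct keys. The state $\sigma\Cup\sigma'$ consists of $\sigma$
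and of those atoms of $\sigma'$ whose keys do not occur in $\sigma$.
\end{definition}

\begin{definition}[Systems $\TL$ and $\TC$]
$\TL$ is the simple extension of $\T$ by a type $\State$ of states, by $\Cup$,
and by constants $\chi_P,\varphi_P,\add_P$ computed as follows.
\begin{itemize}
\item If $\langle P,\vec n,l\rangle\in\sigma$, then $\chi_P\sigma\vec n=\True$,
$\varphi_P\sigma\vec n=l$ and $\add_P\sigma\vec nm=\varnothing$.
\item If the key $(P,\vec n)$ does not occur in $\sigma$, then
$\chi_P\sigma\vec n=\False$, $\varphi_P\sigma\vec n=0$, and
$\add_P\sigma\vec nm$ is $\{\langle P,\vec n,m\rangle\}$ if $P\vec nm=\True$ and
$\varnothing$ otherwise.
\end{itemize}
$\TC$ has oracle symbols $\X_P,\Phi_P,\Add_P$ in place of these constants. For
$t\in\TC$, the term $t[\sigma]\in\TL$ is obtained by replacing them with
$\chi_P\sigma,\varphi_P\sigma,\add_P\sigma$. A term \emph{has state
$\varnothing$} if it contains no other state constant.
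\end{definition}

\section{Realizability and the Adequacy Theorem}\label{realizability}

All terms in this section have state $\varnothing$. The terms and the atomic
formulas of $\HA+\EM_1$ are terms of $\TC$ of type $\Nat$ and $\Bool$
respectively, with only numerical free variables. The system has natural
deduction, the induction rule, and atomic axioms and rules (Post rules) for
equality, order, the equations of $\T$ and tautological consequence. These
atomic axioms and rules are valid at every state. Falsity is the atom $\False$,
so \emph{ex falso} is a Post rule for atoms and is derivable for other formulas.
Finally, for each predicate $P$ of $\T$ there are the axioms
\[
(\chi)\ \ P\vec e\,e'\Rightarrow\X_P\vec e,\qquad
(\varphi)\ \ \X_P\vec e\Rightarrow P\vec e\,(\Phi_P\vec e),\qquad
(\EM_1)\ \ \forall\vec x.\ \exists y\,P\vec xy\lor\forall y\,\neg P\vec xy.
\]
Here $\Rightarrow$ and $\neg$ are boolean operations, so that $(\chi)$ and
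$(\varphi)$ are atomic.

\begin{definition}[Realizability]\label{real}
Realizers of atomic formulas have type $\State$. The other types are
$|A\land B|=|A|\times|B|$, $|A\lor B|=\Bool\times(|A|\times|B|)$,
$|A\to B|=|A|\to|B|$, $|\forall xA|=\Nat\to|A|$ and
$|\exists xA|=\Nat\times|A|$. Write $p_0,p_1,p_2$ for the projections of a
triple. For closed terms and closed formulas:
\begin{enumerate}
\item $t\Vvdash_\sigma A$, for $A$ atomic, iff $t[\sigma]=\varnothing$ implies
$A[\sigma]=\True$;
\item $t\Vvdash_\sigma A\land B$ iff $\pi_0t\Vvdash_\sigma A$ and
$\pi_1t\Vvdash_\sigma B$;
\item $t\Vvdash_\sigma A\lor B$ iff $p_0t[\sigma]=\True$ and
$p_1t\Vvdash_\sigma A$, or $p_0t[\sigma]=\False$ and $p_2t\Vvdash_\sigma B$;
\item $t\Vvdash_\sigma A\to B$ iff $tu\Vvdash_\sigma B$ whenever
$u\Vvdash_\sigma A$;
\item $t\Vvdash_\sigma\forall xA$ iff $tn\Vvdash_\sigma A(n)$ for all numerals
$n$;
\item $t\Vvdash_\sigma\exists xA$ iff $\pi_1t\Vvdash_\sigma A(n)$, where
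$n=\pi_0t[\sigma]$.
\end{enumerate}
We write $t\Vvdash A$ if $t\Vvdash_\sigma A$ for all $\sigma$.
\end{definition}

Derivations are decorated with the same terms as in \cite{Thesis}. Assumptions
receive variables. Below, $u,v,w$ decorate the premises, $x,y$ are discharged
assumptions, $\alpha$ is an eigenvariable, $e$ is an instantiating term, and $d$
is a dummy term built from $0,\False,\varnothing$.
\[
\begin{array}{c|l|l}
&\text{introduction}&\text{elimination}\\\hline
\land&\langle u,v\rangle&\pi_0u,\quad\pi_1u\\
\to&\lambda x\,u&uv\\
\lor&\langle\True,u,d\rangle,\quad\langle\False,d,u\rangle&
\ite{p_0u}{(\lambda x\,v)(p_1u)}{(\lambda y\,w)(p_2u)}\\
\forall&\lambda\alpha\,u&ue\\
\exists&\langle e,u\rangle&(\lambda\alpha\lambda x\,v)(\pi_0u)(\pi_1u)
\end{array}
\]
Induction receives $\lambda\alpha\,\rec uv\alpha$, and a Post rule receives
$u_1\Cup\dots\Cup u_k$. The axiom $(\chi)$ receives $\Add_P\vec e\,e'$, the
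other atomic axioms receive $\varnothing$, and $\EM_1$ receives
$\lambda\vec x\,\langle\X_P\vec x,\langle\Phi_P\vec x,\varnothing\rangle,
\lambda y\,\Add_P\vec xy\rangle$.

\begin{theorem}[Adequacy Theorem]\label{adequacy}
Let $t$ decorate a derivation of $A$ in $\HA+\EM_1$, and let $\sigma$ be a
state. If numerals are substituted for the free numerical variables, and
realizers at $\sigma$ for the free assumptions, then $t\Vvdash_\sigma A$. In
particular $t\Vvdash A$ for a closed derivation without assumptions.
\end{theorem}

\begin{proof}
By induction on $A$, the truth of $t\Vvdash_\sigma A$ depends only on the values
at $\sigma$ of $t$ and of the terms in $A$. So we may contract redexes and
replace closed numerical terms by their values. We now argue by induction on the
derivation.

After these replacements, the introduction rules and the eliminations of
$\land,\to,\forall$ just restate the clauses of Definition \ref{real}. In an
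elimination of $\lor$ or $\exists$, the clause for $u$ selects a branch or a
numeral and gives a realizer of the discharged assumption. The conclusion is
then the induction hypothesis for the corresponding minor premise. For the
induction rule, $\rec uvn\Vvdash_\sigma A(n)$ follows by induction on $n$.

A Post rule is sound because $u_1\Cup\dots\Cup u_k$ is empty only if every $u_i$
is; in that case the premises are true at $\sigma$, and so is the conclusion.
Atomic axioms true at $\sigma$ are realized by any term. Finally, by definition
of the constants:
\begin{itemize}
\item[(a)] if $\chi_P\sigma\vec n=\True$, then
$P\vec n(\varphi_P\sigma\vec n)=\True$;
\item[(b)] if $\chi_P\sigma\vec n=\False$ and
$\add_P\sigma\vec nm=\varnothing$, then $P\vec nm=\False$.
\end{itemize}
Now (a) verifies $(\varphi)$ and the left case of $\EM_1$, while (b) verifies
$(\chi)$ and the right case of $\EM_1$.
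\end{proof}

\section{Constructive Analysis of Learning}\label{analysis}

Fix a simple extension of $\T$. The reasoning in this section is intuitionistic.

\begin{definition}[Chains, Moduli of Convergence]\label{moduli}
For $f,g:\NN\to\NN$, write $f\le g$ if $g(q)=f(q)$ whenever $f(q)\ne0$. A
\emph{chain} is a sequence $s_0\le s_1\le\cdots$.

Let $h:\NN\to\NN$ satisfy $h(n)\ge n$ for all $n$. A function $r:\NN\to\NN$
\emph{settles} a sequence $g$ if, for every $z$, we have $r(z)\ge z$ and $g$ is
constant on $[r(z),h(r(z))]$. A functional $\mathcal M$ is a \emph{modulus of
convergence} for $g$ if $\mathcal Mh$ settles $g$ for every such $h$.
\end{definition}

\begin{theorem}[Weak Convergence]\label{convergence}
From a closed term $t:\Nat\to(\Nat\to\Nat)\to o$ one can effectively construct a
closed term $\mathcal M$ such that, for every number $c$ and every chain $s$,
$\mathcal Mcs$ is a modulus of convergence for $m\mapsto t\,c\,s_m$.
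\end{theorem}

\subsection{Idea of the Proof}
We run $t$ with a lower bound $z$ on the interval to be found. When $t$ asks for
its function argument at $q$, we answer $0$ and let the rest of the computation
propose an interval $[n,j]$. If $s_j(q)=0$, the answer was right throughout that
interval. Otherwise $s_j(q)$ is the right answer at all times from $j$ on, so we
run the rest of the computation again, with this answer and with lower bound
$j$. To have ``the rest of the computation'' available inside $\T$, we pass to
continuations.

\subsection{The Translation}
Let $\rho:=\Nat\to\Nat$. Define
\[
\iota^*:=(\iota\to\rho)\to\rho,\qquad (U\to V)^*:=U^*\to V^*,\qquad
(U\times V)^*:=U^*\times V^*.
\]
For $a:\iota^*$ and $x:\iota\to U^*$, define $a\bind x:U^*$ by recursion on $U$:
\[
a\bind x:=
\begin{cases}
\lambda k.\ a(\lambda v.\,xvk)&U\text{ atomic},\\
\lambda y.\ a\bind(\lambda v.\,xvy)&U\text{ an arrow},\\
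\langle a\bind(\pi_0\circ x),\ a\bind(\pi_1\circ x)\rangle&U\text{ a product}.
\end{cases}
\]
For $c$ of first order type $U$, define $\lceil c\rceil:U^*$ to be
$\lambda k.\,kc$ if $U$ is atomic, and
$\lambda a.\ a\bind\lambda v.\lceil cv\rceil$ otherwise. The translation
$t\mapsto t^*$ gives each variable of type $U$ the type $U^*$, and commutes with
abstraction, application, pairing and projections. It sends each first order
constant $c$, including the successor, to $\lceil c\rceil$, and
\[
\mathsf{if}^*:=\lambda axy.\ a\bind\lambda b.\,\ite{b}{x}{y},\qquad
\rec^*:=\lambda xya.\ a\bind\rec x(\lambda n.\,y\lceil n\rceil).
\]

\subsection{The Invariant}
Fix $h$ and the atomic type $o$. If $f$ is a sequence in $\iota$, and $g_v$ is a
sequence for each $v$ in $\iota$, their \emph{diagonal} is the sequence
$g_f(m):=g_{f(m)}(m)$.

\begin{definition}[Representation]\label{relation}
We define $x\sim f$, for $x$ of type $U^*$ and $f$ a sequence of elements of
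type $U$.
\begin{enumerate}
\item At an atomic type, $a\sim f$ means: for every $k$ and every family $(g_v)$
of sequences in $o$, if $kv$ settles $g_v$ for all $v$, then $ak$ settles $g_f$.
\item At an arrow type, $x\sim f$ means that $y\sim g$ implies
$xy\sim(m\mapsto f(m)(g(m)))$.
\item At a product type, $\sim$ is defined componentwise.
\end{enumerate}
\end{definition}

\begin{lemma}[Binding]\label{binding}
If $a\sim f$ at an atomic type, and $xv\sim F_v$ for all $v$, then
$a\bind x\sim F_f$.
\end{lemma}

\begin{proof}
By induction on the type of $F_v(m)$. At an atomic type, suppose $kw$ settles
$g_w$ for all $w$. Then $xvk$ settles $g_{F_v}$ for all $v$. Hence
$a(\lambda v.\,xvk)$ settles $m\mapsto g_{F_{f(m)}(m)}(m)$, which is $g_{F_f}$.
At an arrow type, given $y\sim g$, apply the induction hypothesis to
$\lambda v.\,xvy$. At a product type, apply it to each component.
\end{proof}

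\begin{lemma}[Translation]\label{translation}
For $c$ of first order type, $\lceil c\rceil\sim(m\mapsto c)$. If $t$ has free
variables among $\vec x$, and $y_i\sim f_i$ for all $i$, then
$t^*(\vec y)\sim(m\mapsto t(\vec f(m)))$.
\end{lemma}

\begin{proof}
The first claim is immediate at atomic types, since $\lceil c\rceil k=kc$, and
follows at the other first order types by induction and Lemma \ref{binding}.

The second is proved by induction on $t$. Variables, abstractions, applications,
pairs and projections are handled by the definition of $\sim$, first order
constants by the first claim, and $\mathsf{if}$ by Lemma \ref{binding}. For the
recursor, let $x\sim X$, $y\sim Y$ and $a\sim f$. By induction on $l$,
\[
\rec x(\lambda n.\,y\lceil n\rceil)\,l\ \sim\ (m\mapsto\rec\,X(m)\,Y(m)\,l),
\]
and Lemma \ref{binding} gives
$\rec^*xya\sim(m\mapsto\rec\,X(m)\,Y(m)\,f(m))$.
\end{proof}

\subsection{Backtracking}
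Define $\ask:\Nat\to\Nat^*$, a term with free variables $s$ and $h$, by
\[
\ask\,q\,k\,z:=\ite{s_j(q)=0}{n}{k\,(s_j(q))\,j},
\qquad\text{where } n:=k\,0\,z,\quad j:=h(n).
\]

\begin{lemma}[Backtracking]\label{backtrack}
If $s$ is a chain, then $\ask\,q\sim(m\mapsto s_m(q))$ for every $q$.
\end{lemma}

\begin{proof}
Let $f(m):=s_m(q)$, suppose that $kv$ settles $g_v$ for all $v$, and fix $z$.
With $n,j$ as above, $z\le n\le j$.

If $f(j)=0$, then $f$ vanishes up to $j$. So on $[n,h(n)]$ the sequence $g_f$
equals $g_0$, which is constant there.

If $f(j)=v\ne0$, then $f$ equals $v$ from $j$ on. The result is $n':=kvj$, and
$n'\ge j\ge z$. So on $[n',h(n')]$ the sequence $g_f$ equals $g_v$, which is
constant there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convergence}]
Let
\[
\mathcal M:=\lambda csh.\ t^*\,\lceil c\rceil\,(\lambda a.\,a\bind\ask)\,
(\lambda vz.\,z).
\]
By Lemmas \ref{backtrack} and \ref{binding}, $\lambda a.\,a\bind\ask\sim s$. By
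Lemma \ref{translation},
$t^*\lceil c\rceil(\lambda a.\,a\bind\ask)\sim f$, where $f(m):=t\,c\,s_m$. For
each $v$, the identity settles the constant sequence $g_v(m):=v$. Hence
$\mathcal Mcsh$ settles $g_f=f$.
\end{proof}

\begin{remark}
The proof works unchanged with any list of first order parameters in place of
$c$. It raises the type level of recursors by two, as does the construction in
\cite{Thesis}.
\end{remark}

\section{Consequences of the Convergence Theorem}\label{consequences}

Let $t$ be a closed term of $\TC$. It mentions finitely many predicates, and we
code their keys by numbers. For a state $\sigma$, let $\hat\sigma(q):=m+1$ if
$\sigma$ has an atom $\langle P,\vec n,m\rangle$ whose key has code $q$, and
$\hat\sigma(q):=0$ otherwise. The map $\sigma\mapsto\hat\sigma$ is definable in
$\TL$, and $\sigma\subseteq\sigma'$ implies $\hat\sigma\le\hat\sigma'$. If $q$
codes $(P,\vec n)$, then $\chi_P\sigma\vec n$, $\varphi_P\sigma\vec n$ and
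$\add_P\sigma\vec nm$ are respectively
\[
\hat\sigma(q)\ne0,\qquad\max(\hat\sigma(q)-1,0),\qquad
\ite{\hat\sigma(q)=0}{\add_P\varnothing\vec nm}{\varnothing}.
\]
So $t[\sigma]$ is a term of $\TL$ applied to $\hat\sigma$, and Theorem
\ref{convergence} applies to it along any increasing sequence of states.

\begin{theorem}[Stability Theorem]
If $t\in\TC$ is closed of atomic type and
$\sigma_0\subseteq\sigma_1\subseteq\cdots$, then $t[\sigma_m]$ is eventually
constant.
\end{theorem}

\begin{proof}[Proof (classical)]
Otherwise choose $h(n)>n$ with $t[\sigma_{h(n)}]\ne t[\sigma_n]$ for all $n$.
For this $h$ no function settles the sequence, contrary to Theorem
\ref{convergence}.
\end{proof}

\begin{theorem}[Zero Theorem]\label{zero}
Let $t:\Nat\to\State$ be a closed term of $\TC$ of state $\varnothing$. Given a
number $c$ and a state $\sigma_0$, put $\sigma_{m+1}:=\sigma_m\Cup tc[\sigma_m]$.
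There is a term of $\TL$ computing from $c$ and $\sigma_0$ a number $n$ such
that $tc[\sigma_n]=\varnothing$.
\end{theorem}

\begin{proof}
No key of $tc[\sigma]$ occurs in $\sigma$. Indeed, while this term is evaluated,
states are produced only by $\varnothing$ and $\add_P\sigma$, which have that
property, and by $\Cup$, which preserves it.

The sequence $\sigma_m$ is increasing and definable in $\TL$. Theorem
\ref{convergence}, with $h$ the successor and $z=0$, computes an $n$ such that
$tc[\sigma_n]=tc[\sigma_{n+1}]$. An atom of this state has a key absent from
$\sigma_n$, so it belongs to $\sigma_{n+1}$. But its key is also absent from
$\sigma_{n+1}$. So the state is empty.
\end{proof}

\begin{theorem}[Program Extraction]\label{extraction}
If $t\Vvdash\forall x\exists y\,Pxy$, with $P$ a predicate of $\T$, one can
effectively find a term $u$ of $\T$ such that $Pc(uc)=\True$ for all $c$.
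\end{theorem}

\begin{proof}
Apply Theorem \ref{zero} to $\lambda x\,\pi_1(tx)$ with $\sigma_0=\varnothing$,
and let $uc:=\pi_0(tc)[\sigma_n]$. Then $\pi_1(tc)\Vvdash_{\sigma_n}Pc(uc)$ and
$\pi_1(tc)[\sigma_n]=\varnothing$, so $Pc(uc)=\True$. Only states over the
finitely many predicates of $t$ occur. When these are coded by numbers, the
operations on them become definable in $\T$, and so does $u$.
\end{proof}

This completes the proof of the Main Theorem. As in \cite{Thesis}, G\"odel's
theorem on the provably total functions of $\PA$ follows. If $\PA$ proves
$\forall x\exists y\,Pxy$, then $\HA$ proves its negative translation, so
$\HA+\EM_1$ proves the formula itself, and Theorems \ref{adequacy} and
\ref{extraction} apply.

\section{Completeness for 1-Backtracking Games}\label{games}

Let $A$ be a closed formula built with $\land,\lor,\forall,\exists$ from atoms
without oracle symbols.

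\begin{definition}[1-Backtracking Game]
A \emph{position} is a finite path from $A$ in the tree of its instantiated
subformulas. Eloise owns the positions ending in $\lor$ or $\exists$, and
Abelard those ending in $\land$ or $\forall$. The owner of a position may move
to one of its children. At her own positions and at false atoms, Eloise may also
\emph{backtrack} to any prefix, proper or not, that she owns. She wins exactly
the plays that end in a true atom.
\end{definition}

\begin{definition}[Stable Terms]
$\PCF$ is $\TC$ with fixed point combinators. A closed term $t$ of atomic type
is \emph{stable} if, along every increasing sequence of states, $t[\sigma_i]$
eventually has one fixed value. A term of product type is stable if its
projections are, and a term of arrow type if it maps stable terms to stable
terms. For stable terms of state $\varnothing$, realizability is given by
Definition \ref{real}.
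\end{definition}

\begin{theorem}[Completeness Theorem]
If Eloise has a recursive winning strategy $\omega$ in the game for $A$, then
$t\Vvdash A$ for some stable $t\in\PCF$.
\end{theorem}

\begin{proof}
A \emph{run} is a finite play from the root in which Eloise follows $\omega$.
Runs form a decidable set, and a well-founded tree because $\omega$ wins. A run
ending in $p$ is \emph{refuted} by any longer run that continues it and ends in
a position not extending $p$. It is \emph{safe} if nothing refutes it, and a
position is safe if some safe run ends in it. The root is safe. Let $Q$ be a
safe run ending in $p$.
\begin{itemize}
\item If $p$ ends in an atom, the atom is true, since otherwise Eloise would
lose or backtrack.
\item If Abelard owns $p$, all its children are safe. To leave the subtree of a
child while staying in that of $p$, Eloise would have to backtrack to $p$, which
she does not own.
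\item If Eloise owns $p$, some child is safe. By well-foundedness we can
continue $Q$ to a run $Q'$ that ends in $p$ and has no longer continuation
ending in $p$. Then $\omega(Q')$ is a child of $p$, and no continuation leaves
the subtree of that child.
\end{itemize}

Number the runs. For a position $p$ of Eloise and $\tau\in\NN$, take the least
run below $\tau$ that ends in a child of $p$ and is refuted by no run below
$\tau$. Let $f(\tau,p)$ be that child, or the first child if there is no such
run. The function $f$ is recursive. If $p$ is safe, then for large $\tau$ the
run chosen is the least safe one that ends in a child of $p$. So $f(\tau,p)$ is
eventually a fixed safe child.

Now let $\top$ be the binary predicate that is always true, and let $\tau$ be
the term of $\PCF$ computing the least $n$ with $\X_\top n=\False$. Since states
are finite, $\tau[\sigma]$ is always defined. It is monotone in $\sigma$, and
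\[
(\Add_\top\tau\,0)[\sigma]=\{\langle\top,\tau[\sigma],0\rangle\}\ne\varnothing.
\]
Define $t_p$ by recursion on the last formula $B$ of $p$, writing $p{,}C$ for
the child of $p$ that ends in $C$:
\[
\begin{array}{ll}
B\text{ atomic:}&\ite{B}{\varnothing}{\Add_\top\tau\,0};\\
B=C\land D:&\langle t_{p,C},t_{p,D}\rangle;\\
B=\forall x\,C:&\lambda n.\,t_{p,C(n)};\\
B=C\lor D:&\langle\True,t_{p,C},d\rangle\text{ or }
\langle\False,d,t_{p,D}\rangle,\text{ as selected by }f(\tau,p);\\
B=\exists x\,C:&\langle n,t_{p,C(n)}\rangle,\text{ where }f(\tau,p)=p{,}C(n).
\end{array}
\]
This defines one term of $\PCF$ for each subformula of $A$, with the code of $p$
as an argument. By induction on $B$, the clauses for $t_p\Vvdash_\sigma B$ hold
for all $p$ and $\sigma$: at a false atom the state returned is not empty.

It remains to show that $t:=t_A$ is stable. Fix an increasing sequence
$\sigma_i$. Call an \emph{observation} of $t_p$ any term of atomic type obtained
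from it by projections and applications to stable numerical terms. Such
arguments eventually have fixed values, so we may take them to be numerals. The
value of an observation then depends on $\sigma_i$ only through $\tau[\sigma_i]$.
If $\tau[\sigma_i]$ is bounded, it is eventually constant, and so is every
observation. Otherwise it tends to infinity. Then induction on $B$ shows that
every observation of $t_p$, for $p$ safe, is eventually constant: a true atom
gives $\varnothing$, all of Abelard's moves are safe, and $f(\tau[\sigma_i],p)$
is eventually a fixed safe child.
\end{proof}

\section{Learning Processes of Transfinite Update Procedures}\label{transfinite}

Let $\alpha\ge1$ be an ordinal. We consider families $f=(f_\beta)_{\beta<\alpha}$
of functions $\NN\to\NN$, with the topology of pointwise convergence, and call
$f_\beta$ the \emph{level} $\beta$ of $f$.

\begin{definition}[Update Procedures, Learning Processes]
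An \emph{update procedure} is a locally constant map $\U$ from families to
$(\alpha\times\NN\times\NN)\cup\{\emptyset\}$ such that:
\begin{itemize}
\item[(U)] if $f$ and $g$ agree on all levels below $\beta$,
$\U f=(\beta,n,m)$ and $g_\beta(n)=m$, then $\U g$ is not of the form
$(\beta,n,l)$.
\end{itemize}
If $\U f=(\beta,n,m)$, let $Lf$ be obtained from $f$ by writing $m$ at place $n$
of level $\beta$ and resetting all higher levels to $0$. If $\U f=\emptyset$,
let $Lf:=f$. The \emph{learning process} is $f^0:=0$, $f^{k+1}:=Lf^k$.
\end{definition}

\begin{theorem}[Termination of Learning Processes]
For every update procedure there is a $k$ with $\U f^k=\emptyset$. In particular
$\U$ has a zero with finitely many nonzero values.
\end{theorem}

\begin{proof}
For $\beta\le\alpha$, let $f|\beta$ be $f$ with all levels from $\beta$ on reset
to $0$. The set $O:=\{f^k:k\in\NN\}$ has two properties.
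\begin{itemize}
\item[(a)] \emph{It is closed under $L$ and under each map $f\mapsto f|\beta$.}
Indeed, $f^{k+1}|\beta$ equals $f^{k+1}$ if that step wrote below level $\beta$,
and equals $f^k|\beta$ otherwise; now use induction on $k$.
\item[(b)] \emph{If $f$ is in it and $\U f=(\beta,n,m)$, then
$f_\beta(n)=0\ne m$.} Suppose $f_\beta(n)\ne0$, and let $f'$ be the stage from
which this value was last written. It has not been erased since, so $f'$ and $f$
agree below $\beta$, and (U) fails for $f',f$. Thus $f_\beta(n)=0$. If $m=0$,
then (U) fails for $f,f$.
\end{itemize}
The maps in (a) are continuous and $\U$ is locally constant, so the closure $C$
of $O$ also has properties (a) and (b).

We construct a family $g$ level by level, keeping $g|\beta\in C$. We start from
$g|0=f^0$. Given $g|\beta$, consider the members of $C$ that agree with it below
$\beta$ and vanish above $\beta$; one of them is $g|\beta$ itself. Order them by
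comparing their levels $\beta$ as in Definition \ref{moduli}. The union of a
totally ordered subset is a pointwise limit of its members, hence lies in $C$.
By Zorn's lemma there is a maximal element, and we take it as $g|(\beta+1)$. At
a limit ordinal $\lambda\le\alpha$, the family $g|\lambda$ is the pointwise
limit of the earlier ones, so it lies in $C$. Thus $g\in C$.

Suppose $\U g=(\beta,n,m)$. Then $Lg$ lies in $C$, agrees with $g$ below $\beta$
and vanishes above $\beta$. By (b) its level $\beta$ properly extends $g_\beta$,
against maximality. So $\U g=\emptyset$. Since $\U$ is locally constant and $g$
lies in the closure of $O$, we have $\U f^k=\emptyset$ for some $k$.
\end{proof}

\section{Conclusions}

The constructive content of learning-based realizability needs no calculus of
moduli. Continuations take care of the terms of $\T$, and one backtracking step
takes care of the oracle.

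We have not improved on the idea of Kreisel's induction in Theorem
\ref{adequacy}. Nor have we revisited the soundness theorem for games, the bar
recursive zeros or the study of Elementary Analysis in \cite{Thesis}. The proofs
in \S\ref{games} and \S\ref{transfinite} are classical, like the originals. The
realizer of \S\ref{games} meets the full statement of the completeness theorem,
but it searches through runs, whereas Aschieri's is guided by counterexamples;
for running the extracted strategy his construction remains preferable.

\end{document}
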